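\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{conj}[theo]{Conjecture}

\title{The exact bound for induced linear forests\\ in triangle-free planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $n$, the order of the largest induced linear forest that is guaranteed in a triangle-free planar graph of order $n$. Apart from $K_1$ and $K_{2,3}$, every such graph has an induced linear forest of order at least $\lceil n/2\rceil+1$, and this is best possible for all $n\ge 2$. This closes the gap left by Dross, Montassier and Pinlou, who proved the lower bound $\frac{5n+8}{11}$ and found the extremal examples. We also find all valid lower bounds of the form $an-bm$, where $m$ is the size of the graph and $b\ge0$.
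\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph of order $n$ and size $m$. Its \emph{forest number} $a(G)$ is the largest order of an induced forest of $G$. A \emph{linear forest} is a forest whose components are paths, and we write $\ell(G)$ for the largest order of an induced linear forest of $G$.

Albertson and Berman~\cite{AB} conjectured in 1979 that $a(G)\ge n/2$ for every planar graph, and Borodin's acyclic $5$-color theorem~\cite{Borodin} gives $a(G)\ge 2n/5$. The conjecture was disproved in 2026~\cite{Jung,Makarov,CGJ}. It does hold in the absence of triangles, by Euler's formula and the following theorem.

\begin{theo}[Alon, Mubayi and Thomas~\cite{AMT}]\label{amt}
If $G$ is triangle-free, then $a(G)\ge n-\frac m4$.
\end{theo}

For triangle-free planar graphs, the ratio $\frac12$ was raised to $\frac{17}{32}$ by Salavatipour~\cite{Sal}, to $\frac6{11}$ by Dross, Montassier and Pinlou~\cite{DMP14}, and to $\frac59$ by Le~\cite{Le}. The optimal ratio is not known. It is conjectured to be $\frac58$ for bipartite planar graphs~\cite{AW} and $\frac7{10}$ for planar graphs of girth at least $5$~\cite{KLS}; see~\cite{WXY,KL} for partial results.

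The same questions have been studied for linear forests. Poh~\cite{Poh} partitioned every planar graph into three induced linear forests, which gives $\ell(G)\ge n/3$. Pelsmajer~\cite{Pel} showed that the optimal ratio for outerplanar graphs is $\frac47$, and Chappell and Pelsmajer~\cite{CP} studied graphs of bounded treewidth. For planar graphs the following conjecture is open.

\begin{conj}[Chappell, see~\cite{Pel,CP}]\label{chappell}
Every planar graph satisfies $\ell(G)\ge\frac{4n}9$.
\end{conj}

Dross, Montassier and Pinlou verified it for triangle-free graphs, with what is to our knowledge the best bound so far for this class.

\begin{theo}[Dross, Montassier and Pinlou~\cite{DMP17}]\label{dmp}
Every triangle-free planar graph satisfies $\ell(G)\ge\frac{9n-2m}{11}$, and so $\ell(G)\ge\frac{5n+8}{11}$ when $n\ge3$. There are triangle-free planar graphs with $\ell(G)=\lceil n/2\rceil+1$.
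\end{theo}

This places the optimal ratio between $\frac5{11}$ and $\frac12$. We prove that the examples of Theorem~\ref{dmp} are extremal. Thus, in a triangle-free planar graph, the forest asked for by Albertson and Berman can always be taken to be a union of paths.

\begin{theo}\label{main}
Every triangle-free planar graph other than $K_1$ and $K_{2,3}$ satisfies $\ell(G)\ge\lceil n/2\rceil+1$. For every $n\ge2$, some triangle-free planar graph of order $n$ attains this bound.
\end{theo}

The proofs in~\cite{KLS,DMP14,DMP17} go through bounds of the form $an-bm$. For linear forests we can list all such bounds.

\begin{theo}\label{poly}
Let $a$ and $b\ge0$ be real numbers. The inequality $\ell(G)\ge an-bm$ holds for all triangle-free planar graphs if and only if
\[
a\le1,\qquad 5a-6b\le3,\qquad 2a-4b\le1 .
\]
In particular, these graphs satisfy $\ell(G)\ge\max\{n-\frac m3,\frac{6n-m}8\}$.
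\end{theo}

Theorem~\ref{amt} fails for linear forests, as $K_{1,3}$ and $K_{2,3}$ show. For connected planar graphs it fails only by $\frac14$ once $K_{2,3}$ is excluded.

\begin{theo}\label{conn}
Every connected planar graph that contains neither a triangle nor $K_{2,3}$ satisfies $\ell(G)\ge n-\frac{m+1}4$.
\end{theo}

A connected planar graph of girth at least $g$ has $m+1\le\frac{g}{g-2}n$. Applying Theorem~\ref{conn} to each component gives the following.

\begin{cor}\label{girth}
Every planar graph of girth at least $g\ge5$ satisfies $\ell(G)\ge\frac{3g-8}{4g-8}n$.
\end{cor}

This ratio tends to $\frac34$, which is the best possible limit because of disjoint copies of $K_{1,3}$. Table~\ref{tab} compares the bounds. All our results concern linear forests. They do not improve the known bounds on $a(G)$, and they settle neither the conjectures of~\cite{AW,KLS} nor Conjecture~\ref{chappell}.

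\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Girth at least & From Theorem~\ref{dmp} & This paper & Upper bound\\ \hline
$4$ & $5/11$ & $1/2$ & $1/2$\\
$5$ & $17/33$ & $7/12$ & $3/4$\\
$6$ & $6/11$ & $5/8$ & $3/4$\\
$7$ & $31/55$ & $13/20$ & $3/4$\\ \hline
\end{tabular}
\caption{Bounds on the infimum of $\ell(G)/n$ over planar graphs of given girth.}\label{tab}
\end{table}

As in~\cite{AMT}, we charge four edges to each deleted vertex, so deleting a vertex of degree at least four costs nothing. The difficulty is that one deletion may release many subgraphs that violate the bound. We control them with Hall's theorem, after passing to edge-critical graphs, a device that goes back to Erd\H{o}s and Gallai~\cite{EG} for vertex covers. Bounds for connected graphs with an additive constant were used for induced forests by Kelly and Liu~\cite{KL}.

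\section{Proof of Theorems~\ref{main}, \ref{poly} and~\ref{conn}}\label{secmain}

Let ${\cal P}_4$ be the class of triangle-free planar graphs. We write $n(G)$ and $m(G)$ for the order and the size of $G$. By Euler's formula, $m(G)\le2n(G)-4$ if $G\in{\cal P}_4$ and $n(G)\ge3$. A \emph{$d$-vertex} is a vertex of degree $d$, a \emph{leaf} is a $1$-vertex, and the \emph{claw} is $K_{1,3}$.

A \emph{solution} of $G$ is a set $S$ of vertices such that $G-S$ is a linear forest. It is \emph{optimal} if it has the minimum size, which we denote by $\tau(G)$. Thus $\ell(G)=n(G)-\tau(G)$. The \emph{excess} of $G$ is
\[
\xi(G)=4\tau(G)-m(G).
\]
The claw has excess $1$ and $K_{2,3}$ has excess $2$. Both $\tau$ and $\xi$ are additive over components, and $\tau$ does not increase when we pass to a subgraph.

\begin{obs}\label{basic}
Let $G$ be a graph.
\begin{enumerate}[label=(\alph*)]
\item If $u$ is a leaf whose neighbor has degree at most $2$, then $\tau(G-u)=\tau(G)$.
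\item Any set of pairwise non-adjacent leaves is avoided by some optimal solution.
\item Let $v$ be a $2$-vertex whose neighbors $x,y$ are non-adjacent $2$-vertices. Then $\tau(G)\le\tau(G-v+xy)$.
\item Let $G$ be planar and let $K$ be a copy of $K_{2,3}$ in $G$. Then no component of $G-V(K)$ is adjacent to all three $2$-vertices of $K$.
\end{enumerate}
\end{obs}

Indeed, in (a) and (c) a solution of the smaller graph is a solution of $G$. In (b) a leaf of a solution can be replaced by its neighbor. In (d) such a component would give a $K_{3,3}$ minor.

A graph $G$ is \emph{critical} if it is connected, has an edge, and $\tau(G-e)<\tau(G)$ for every edge $e$. A \emph{decomposition} of a graph $H$ is a minimal spanning subgraph $H_0$ with $\tau(H_0)=\tau(H)$. The components of $H_0$ are the \emph{pieces} of $H$, and the edges of $H$ that are not in $H_0$ are its \emph{links}. Whenever we speak of pieces or links, one decomposition has been fixed. Every piece is critical or is a single vertex, and
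\begin{equation}\label{dec}
\xi(H)=\sum_{C\text{ piece}}\xi(C)-\#\{\text{links}\}.
\end{equation}
If $H$ is connected and has $t$ pieces, then it has at least $t-1$ links.

\begin{lemm}\label{crit}
Let $G$ be a critical graph.
\begin{enumerate}[label=(\alph*)]
\item Every vertex $v$ satisfies $\tau(G-v)=\tau(G)-1$, and so lies in an optimal solution.
\item Every bridge of $G$ is incident with a leaf.
\end{enumerate}
\end{lemm}

\begin{proof}
For (a), let $e$ be an edge at $v$. Then $\tau(G)-1\le\tau(G-v)\le\tau(G-e)<\tau(G)$.

For (b), let $e=t_1t_2$ be a bridge and let $G_i$ be the component of $G-e$ containing $t_i$. Then $\tau(G)=\tau(G_1)+\tau(G_2)+1$. Let $G_i^+$ be $G_i$ together with the pendant edge $e$. If $\tau(G_i^+)=\tau(G_i)$ for both $i$, then optimal solutions of $G_1^+$ and $G_2^+$ lie in $G_1$ and $G_2$ respectively. Their union is a solution of $G$ of size $\tau(G)-1$, which is impossible. So we may assume that $\tau(G_1^+)=\tau(G_1)+1$.

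No optimal solution of $G_2$ contains $t_2$, since together with an optimal solution of $G_1$ it would again be too small a solution of $G$. Hence $\tau(G_2-t_2)=\tau(G_2)$. The disjoint union of $G_1^+$ and $G_2-t_2$ is therefore a subgraph of $G$ with the same value of $\tau$. As $G$ is critical, it contains every edge of $G$, so $t_2$ is a leaf.
\end{proof}

Our three theorems follow from the next statement, which is proved in Sections~\ref{secsub} and~\ref{secgen}.

\begin{theo}\label{genmain}
Every critical graph in ${\cal P}_4$ other than $K_{2,3}$ has excess at most $1$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G\in{\cal P}_4$. Then $\ell(G)$ is the sum of $\ell(C)$ over the pieces $C$ of $G$. If $C$ is $K_1$ or $K_{2,3}$, then $\ell(C)=\frac{n(C)}2+\frac12$. Any other piece is critical and has at least four vertices, so Theorem~\ref{genmain} gives
\[
\ell(C)\ge n(C)-\frac{m(C)+1}4\ge\frac{n(C)}2+\frac34 .
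\]
Hence $\ell(G)>\frac{n+1}2$, that is, $\ell(G)\ge\lceil n/2\rceil+1$, unless $G$ has a single piece and this piece is $K_1$ or $K_{2,3}$. In that case $G$ equals its piece, as $G$ has no triangle.

For sharpness, we recall a construction showing the second part of Theorem~\ref{dmp}. Let $L_k$ consist of $k$ layers of two non-adjacent vertices, with all edges between consecutive layers. This graph is bipartite and planar (see Figure~\ref{fig}), with $2k$ vertices and $4k-4$ edges. Consider an induced linear forest of $L_k$, and two layers that it contains entirely. It must miss some layer between them, since otherwise it contains a $4$-cycle or a vertex of degree at least $3$. Thus $\ell(L_k)\le k+1$. For odd $n$, add an isolated vertex.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=0.6,yscale=0.35]
\foreach \s in {1,-1}{\foreach \t in {1,-1}{
  \draw (0,\s*1) -- (\t*2,0) -- (0,\s*3) -- (\t*4,0) -- (0,\s*5);}}
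\foreach \s in {1,-1}{
  \foreach \i in {1,3,5}{\node[circle,fill,inner sep=1.5pt] at (0,\s*\i) {};}
  \foreach \i in {2,4}{\node[circle,fill,inner sep=1.5pt] at (\s*\i,0) {};}}
\end{tikzpicture}
\caption{The graph $L_5$. Each layer is a pair of opposite points.}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{poly}]
The three conditions are forced by $K_1$, by $K_{2,3}$, and by $L_k$ as $k\to\infty$.

Conversely, every piece $C$ of a graph in ${\cal P}_4$ satisfies
\[
\tau(C)\le\frac{m(C)}3\qquad\text{and}\qquad\tau(C)\le\frac{2n(C)+m(C)}8 .
\]
This is clear for $K_1$ and $K_{2,3}$. For the other pieces it follows from Theorem~\ref{genmain}, since $3\le m(C)\le2n(C)-4$. Summing over the pieces shows that $(a,b)=(1,\frac13)$ and $(a,b)=(\frac34,\frac18)$ are valid, and Theorem~\ref{main} shows that $(\frac12,0)$ is valid. Every pair satisfying the conditions arises from a convex combination of these three by decreasing $a$ and increasing $b$.
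\end{proof}

\begin{proof}[Proof of Theorem~\ref{conn}]
Every piece has excess at most $1$ by Theorem~\ref{genmain}. As $G$ is connected, (\ref{dec}) gives $\xi(G)\le1$.
\end{proof}

\section{Proof of Theorem~\ref{genmain} for subcubic graphs without $K_{2,3}$}\label{secsub}

Let $\cal S$ be the class of graphs in ${\cal P}_4$ that have maximum degree at most $3$ and do not contain $K_{2,3}$. Let $\Theta$ be obtained from $K_{2,3}$ by subdividing one edge. It has four $2$-vertices, two of which are adjacent. The induction requires some information on the case of equality, so we prove the following.

\begin{theo}\label{sub}
Let $G\in\cal S$ be critical with $\xi(G)\ge1$. Then $\xi(G)=1$. Moreover, $G$ is the claw if it has a leaf, and $G$ is $\Theta$ if it has two adjacent $2$-vertices.
\end{theo}

Let $G$ be a counter-example with as few edges as possible. A connected graph of excess $1$ is called \emph{tight}. A \emph{center} of a tight graph is the $3$-vertex of a piece that is a claw. From (\ref{dec}) and the minimality of $G$ we get the following.

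\begin{obs}\label{tight}
Let $H\in\cal S$ be connected, with fewer edges than $G$. Then $\xi(H)\le1$. If $H$ is tight, then all its pieces are tight, and contracting them turns the links into a tree. In that case:
\begin{enumerate}[label=(\alph*)]
\item the neighbor of a leaf of $H$ is a center;
\item every link is a bridge of $H$, and so are the three edges at a center;
\item two distinct centers are not adjacent and have no common neighbor.
\end{enumerate}
\end{obs}

The only critical star is the claw, so $G$ is not a star. By Lemma~\ref{crit}(b), deleting the leaves of $G$ gives a bridgeless subcubic graph, which is therefore $2$-connected. Hence, for every vertex $y$ that is not a leaf, exactly one component of $G-y$ has an edge. We will use this to see that the reduced graphs below are connected.

\begin{lemm}\label{thread}
Let $y$ and $y'$ be distinct $3$-vertices of $G$. Let $T$ be a component of $G-\{y,y'\}$ that is joined to them by exactly two edges $wy$ and $w'y'$, where possibly $w=w'$. Let $H$ be obtained from $G$ by deleting $y$, the vertices of $T-w'$, and then all isolated vertices. Define $H'$ in the same way from $y'$ and $T-w$. If $H$ and $H'$ are tight, then $y$ and $y'$ are not adjacent, and every component of $G-\{y,y'\}$ other than $T$ is a single vertex.
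\end{lemm}

\begin{proof}
As $w'$ is a leaf of $H$, the vertex $y'$ is a center of $H$. So $y'$ is not adjacent to $y$, and its three neighbors lie in different components of $G-\{y,y'\}$. Symmetrically, $y$ is a center of $H'$, and its three neighbors lie in different components.

Let $A\ne T$ be a component with at least two vertices. By Lemma~\ref{crit}(b), exactly two edges leave $A$, say $py'$ and $p'y$. Every edge of $A$ at $p$ is a link of $H$, hence a bridge of $A$. Suppose such an edge does not separate $p$ from $p'$ in $A$. Then it is a bridge of $G$, so its other end is a leaf. This makes $p$ a center of $H$ adjacent to the center $y'$, which is impossible. It follows that $p\ne p'$ and that $p$ is a $2$-vertex of $G$. By symmetry, so is $p'$.

Thus $p'$ is a leaf of $H$, and its neighbor $c$ in $A$ is a center of $H$. The three edges at $c$ are bridges of $A$. One goes to $p'$ and one separates $c$ from $p$. The third is then a bridge of $G$, so $c$ is adjacent to a leaf of $G$. Hence $c$ is also a center of $H'$. But the centers $c$ and $y$ of $H'$ have the common neighbor $p'$, a contradiction.
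\end{proof}

\begin{lemm}\label{noleaf}
The graph $G$ has no leaf.
\end{lemm}

\begin{proof}
Let $u$ be a leaf and $w$ its neighbor. Then $w$ has two other neighbors $y$ and $y'$, which are not leaves.

Suppose first that $y$ is a $3$-vertex. Let $H$ be $G-\{y,u\}$ without its isolated vertices. It is connected, it has $m(G)-4$ edges, and $\tau(H)=\tau(G-y)=\tau(G)-1$ by Observation~\ref{basic}(a). So $\xi(H)=\xi(G)\ge1$, and $H$ is tight. As $w$ is a leaf of $H$, the vertex $y'$ has degree $3$, and the same argument applies with $y$ and $y'$ exchanged.

By Lemma~\ref{thread} with $V(T)=\{u,w\}$, each neighbor of $y$ or $y'$ other than $w$ is a leaf or is adjacent to both. At least one is adjacent to both, since $wy$ is not a bridge. At most one is, since $G$ has no $K_{2,3}$. Thus $G$ is a $4$-cycle with leaves attached at $y$, $w$ and $y'$. Then $\{w\}$ is a solution and $\xi(G)=-3$, a contradiction.

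So, whenever a vertex is adjacent to a leaf, its other two neighbors are $2$-vertices. Let $z$ and $z'$ be the neighbors of $y$ and $y'$ other than $w$, and let $H=G-\{u,w,y\}$. Again $H$ is connected, has $m(G)-4$ edges, and satisfies $\tau(H)=\tau(G-y)$. So $H$ is tight. As $y'$ is a leaf of $H$, the vertex $z'$ is a center of $H$, and in particular $z'\ne z$. One of the two edges at $z'$ other than $z'y'$ does not separate $z'$ from $z$ in $H$. This edge is a bridge of $G$, so $z'$ is adjacent to a leaf of $G$.

Apply this conclusion to $z'$ in place of $w$. The third neighbor $r$ of $z'$ is a $2$-vertex, and the other neighbor $z''$ of $r$ is adjacent to a leaf of $G$. We have $z''\ne w$, because $z'\ne z$. Hence $z'$ and $z''$ are centers of $H$ with the common neighbor $r$, a contradiction.
\end{proof}

\begin{lemm}\label{cubic}
The graph $G$ is cubic and $\xi(G)\ge2$.
\end{lemm}

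\begin{proof}
Cycles of length at least $4$ have excess at most $0$, so $G$ has a $3$-vertex. Suppose that $G$ has adjacent $2$-vertices. Then it has a path $yww'y'$ where $w,w'$ are $2$-vertices and $y$ is a $3$-vertex. The connected graph $H=G-\{y,w\}$ has $m(G)-4$ edges and $\tau(H)=\tau(G-y)$. So $\xi(G)=\xi(H)=1$. As $w'$ is a leaf of $H$, the vertex $y'$ has degree $3$, and the same argument applies to $G-\{y',w'\}$. Lemmas~\ref{thread} and~\ref{noleaf} now give $G=\Theta$, so $G$ is not a counter-example.

Thus $G$ has neither a leaf nor adjacent $2$-vertices. Being a counter-example, it has $\xi(G)\ge2$. Suppose that $w$ is a $2$-vertex, with neighbors $y$ and $y'$. Then $G-y$ and $G-y'$ are connected and have excess $\xi(G)-1$, so they are tight. Lemmas~\ref{thread} and~\ref{noleaf} give $G=K_{2,3}$, a contradiction.
\end{proof}

\begin{lemm}\label{four}
Let $C$ be a tight critical induced subgraph of $G$ that is not a claw and omits at least two vertices of $G$. Then $C$ has at least four $2$-vertices.
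\end{lemm}

\begin{proof}
By minimality $C$ has no leaf, so it is $2$-connected. Let $t_1,\dots,t_k$ be its $2$-vertices, and suppose that $k\le3$. Then $C\ne\Theta$, so the $t_i$ are pairwise non-adjacent. Exactly one edge $e_i$ leaves $C$ at $t_i$. As $G$ has no bridge, $k\ge2$ and $G-V(C)$ is connected.

We claim that, after renumbering, $C$ has an optimal solution $S$ containing $t_1$ such that the $t_i$ not in $S$ have degree at most $1$ in $C-S$ and lie in different components of $C-S$.

If $k=2$, let $C'$ be $C-t_1$ together with the pendant edge $e_2$. It is connected and has $m(C)-1$ edges. So $4\tau(C')\le m(C)=4\tau(C)-1$, and $\tau(C')\le\tau(C)-1$. Take an optimal solution of $C'$ that avoids the outer end of $e_2$, and add $t_1$ to it.

If $k=3$, let $C'$ be obtained from $G$ by contracting $G-V(C)$ to one vertex $v$. It is cubic, planar, triangle-free and bridgeless. By Observation~\ref{basic}(d), a copy of $K_{2,3}$ in a cubic triangle-free planar graph is incident with a bridge. So $C'\in\cal S$, and $C'$ has fewer edges than $G$. Hence $4\tau(C')\le m(C)+4=4\tau(C)+3$, and $\tau(C')=\tau(C)$. An optimal solution of $C'$ therefore avoids $v$, and it has the required properties. This proves the claim.

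Let $H$ be $G-V(C)$ together with the pendant edges $e_2,\dots,e_k$. It is connected and has $m(G)-m(C)-1$ edges. The union of $S$ and an optimal solution of $H$ avoiding $t_2,\dots,t_k$ is a solution of $G$. Thus
\[
4\tau(G)\le(m(C)+1)+(m(H)+1)=m(G)+1,
\]
contradicting Lemma~\ref{cubic}.
\end{proof}

We now reduce a short cycle. Let $Z=v_0v_1\dots v_{q-1}$ be a $4$-cycle of $G$ if there is one. Otherwise let $Z$ bound a face of length $5$ in a plane embedding of $G$; such a face exists by Euler's formula. Let $u_i$ be the neighbor of $v_i$ outside $Z$. The $u_i$ are distinct, because $G$ has no triangle, no $K_{2,3}$, and no $4$-cycle when $q=5$.

When $q=5$, we choose the labels so that no component of $G-V(Z)$ contains $u_2$ and $u_3$ but no other $u_i$. If one labelling fails this condition, then $u_3$ and $u_4$ lie in different components, so shifting the labels by one works.

Let $X=\{v_0,u_2\}$ if $q=4$, and $X=\{v_0,u_2,u_3\}$ if $q=5$. This set is independent, and $v_1,\dots,v_{q-1}$ are $2$-vertices of $G-X$. Let $G'$ be obtained from $G-X$ by replacing the path $v_1\dots v_{q-1}$ with the edge $f=v_1v_{q-1}$. The edge $f$ joins two $2$-vertices with no common neighbor, so $G'\in\cal S$. We have $m(G')=m(G)-4|X|+1$, and $\tau(G)\le\tau(G')+|X|$ by Observation~\ref{basic}(c). Hence $\xi(G')\ge\xi(G)-1\ge1$, and some component $H$ of $G'$ is tight.

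Define the \emph{deficit} of a subcubic graph as the sum of $3-d(v)$ over its vertices $v$. A claw has deficit $6$. Any other piece of $H$ has no leaf. If it contains $f$, it is $\Theta$ and has deficit $4$. If not, it is an induced subgraph of $G-V(Z)$, and has deficit at least $4$ by Lemma~\ref{four}. So if $H$ has $t$ pieces, $c$ of which are claws, then its deficit is at least
\begin{equation}\label{def}
4t+2c-2(t-1)=2t+2c+2 .
\end{equation}
On the other hand, exactly $2q-5$ edges of $G$ join $X$ to vertices outside $Z$. The deficit of $H$ is the number of these edges that end in $H$, plus $2$ if $H$ contains $f$. In particular it is at most $7$.

Suppose that $H$ contains $f$. If $f$ is a link, then its ends are leaves of two different claws, and (\ref{def}) is at least $10$. So $f$ lies in a piece, and this piece is $\Theta$. Then $G$ has a $4$-cycle, so $q=4$ and the deficit of $H$ is at most $5$. By (\ref{def}), $H=\Theta$. Hence exactly two of the three edges from $X$ end in $H$. The third ends in another component of $G'$ and is a bridge of $G$, a contradiction.

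So $H$ does not contain $f$, and in particular it avoids $u_1$ and $u_{q-1}$. By (\ref{def}), $q=5$ and at least four of the five edges from $X$ end in $H$. If $u_0\notin V(H)$, then $V(H)\cup\{u_2,u_3\}$ induces a component of $G-V(Z)$ containing no other $u_i$, against the choice of the labels.

Thus $u_0\in V(H)$, and some path joins $v_0$ to $v_2$ through $H$ and $u_2$. As $Z$ bounds a face, this path forces $u_1$ and $u_4$ to lie in different components of $G'-\{v_1,v_4\}$. At most one of these two components is adjacent to $X$. Hence $v_1u_1$ or $v_4u_4$ is a bridge of $G$. This contradiction proves Theorem~\ref{sub}.

\section{Proof of Theorem~\ref{genmain} in general}\label{secgen}

Let $G\in{\cal P}_4$ be a critical graph other than $K_{2,3}$, with $\xi(G)\ge2$ and as few edges as possible.

The \emph{capacity} $c(C)$ of a critical graph $C$ is $2$ if $C$ is $K_{2,3}$, and $1$ otherwise. Any set of at most $c(C)$ vertices of $C$ lies in an optimal solution of $C$. This is Lemma~\ref{crit}(a) in general, and in $K_{2,3}$ any two vertices form a solution. By minimality, every critical proper subgraph $C$ of $G$ has $\xi(C)\le c(C)$.

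Let $\cal A$ be a family of vertex-disjoint subgraphs of $G$. We write $\partial\cal A$ for the set of edges of $G$ that have an end in a member of $\cal A$ but belong to no member. If the members are critical, we write $c({\cal A})$ for the sum of their capacities.

\begin{lemm}\label{hall}
Let $\cal A$ be a non-empty family of vertex-disjoint critical proper subgraphs of $G$.
\begin{enumerate}[label=(\alph*)]
\item One cannot choose optimal solutions of the members of $\cal A$ whose union meets every edge of $\partial\cal A$.
\item We have $|\partial{\cal A}|>c({\cal A})$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $G$ is connected, $\partial\cal A$ contains an edge $e$. Let $R$ be obtained from $G$ by deleting the vertices of all the members. Solutions as in (a), together with an optimal solution of $R$, would give
\[
\tau(G)\le\tau(R)+\sum_{C\in\cal A}\tau(C)\le\tau(G-e),
\]
which is impossible.

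Let $\cal A$ be a minimal non-empty family violating (b). Let $F\subseteq\partial\cal A$ be non-empty, and let $\cal B$ consist of the members that contain an end of an edge of $F$. Suppose that $|F|>c({\cal B})$. Then
\[
|\partial({\cal A}\setminus{\cal B})|\le|\partial{\cal A}|-|F|<c({\cal A}\setminus{\cal B}),
\]
so ${\cal A}\setminus{\cal B}$ is a smaller non-empty family violating (b). Hence $|F|\le c({\cal B})$ for every $F$. By Hall's theorem, each edge of $\partial\cal A$ can be assigned to a member containing one of its ends, so that each member $C$ receives at most $c(C)$ edges. Each member has an optimal solution meeting the edges it receives, contradicting (a).
\end{proof}

For a subgraph $C$ of $G$, let
\[
k(C)=\sum_{v\in V(C)}\bigl(d_G(v)-d_C(v)\bigr),
\]
and call $v\in V(C)$ a \emph{terminal} of $C$ if $d_G(v)>d_C(v)$. Every copy $K$ of $K_{2,3}$ in $G$ is induced, so $k(K)$ is the number of edges leaving it. By Lemma~\ref{hall}(a), $K$ has at least three terminals. We always write $\{u,v\}$ and $\{x,y,z\}$ for the two sides of $K$.

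\begin{lemm}\label{k4}
Every copy $K$ of $K_{2,3}$ in $G$ has $k(K)\ge4$.
\end{lemm}

\begin{proof}
Otherwise $K$ has three terminals, and one edge leaves $K$ at each of them. Up to symmetry there are three cases. In each we choose a pair $S$ of vertices and a terminal $t\notin S$.
\begin{itemize}
\item If the terminals are $u,v,x$, let $S=\{u,v\}$ and $t=x$. Then $K-S$ has no edge.
\item If the terminals are $u,x,y$, let $S=\{u,x\}$ and $t=y$. Then $K-S$ is the path $yvz$.
\item If the terminals are $x,y,z$, then one of the three edges is a bridge, by Observation~\ref{basic}(d). Say it is $zz'$. By Lemma~\ref{crit}(b), $z'$ is a leaf. Let $S=\{u,x\}$ and $t=y$. Then $K-S$ and $z'$ form the path $yvzz'$.
\end{itemize}
Let $G^*$ be obtained from $G$ by deleting the vertices of $K$ other than $t$. It has $m(G)-8$ edges, and $t$ is one of its leaves. In each case, the union of $S$ and an optimal solution of $G^*$ avoiding $t$ is a solution of $G$. Thus $\xi(G^*)\ge\xi(G)\ge2$.

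Let $D$ be the piece of $G^*$ containing $t$. It is a single vertex or has a leaf, so $\xi(D)\le1$. Let $\cal B$ be the family of the other critical pieces of $G^*$. Each edge of $\partial({\cal B}\cup\{K\})$ is a link of $G^*$ or one of the three edges leaving $K$. By Lemma~\ref{hall}(b) this set has at least $c({\cal B})+3$ edges, so $G^*$ has at least $c({\cal B})$ links. Now (\ref{dec}) gives $\xi(G^*)\le\xi(D)\le1$, a contradiction.
\end{proof}

Let $C$ be a single vertex or a critical proper subgraph of $G$. Lemmas~\ref{hall}(b) and~\ref{k4} give
\begin{equation}\label{half}
k(C)\ge2\xi(C).
\end{equation}
Equality holds only if $C$ is tight and $k(C)=2$, or $C$ is $K_{2,3}$ and $k(C)=4$.

\begin{lemm}\label{hub}
Let $w$ be a vertex of degree at least $4$ in $G$. Then $w$ has degree $4$, and every piece of $G-w$ satisfies equality in {\rm(\ref{half})}.
\end{lemm}

\begin{proof}
The sum of $k(C)$ over the pieces of $G-w$ is $d(w)$ plus twice the number of links. By Lemma~\ref{crit}(a) and (\ref{dec}),
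\[
2\le\xi(G)=4-d(w)+\xi(G-w)=4-\frac{d(w)}2-\sum_{C\text{ piece}}\Bigl(\frac{k(C)}2-\xi(C)\Bigr).
\]
The lemma follows from (\ref{half}).
\end{proof}

\begin{lemm}\label{cut}
For every $4$-vertex $w$ of $G$, the graph $G-w$ is connected and has excess $2$.
\end{lemm}

\begin{proof}
Let $B$ be a component of $G-w$, joined to $w$ by $q$ edges. By Lemma~\ref{hub} and (\ref{dec}), $\xi(B)=q/2$. So it is enough to exclude the case of two components, each with $q=2$ and excess $1$.

In that case, let $B$ be either component. Let $B^+$ be the subgraph induced by $V(B)\cup\{w\}$, together with one pendant edge $ww'$ going to the other component. We claim that $\xi(B^+)\le1$.

Let $D$ be the piece of $B^+$ containing $w$. Every other piece is $\{w'\}$ or lies in $B$. If $C\ne D$ is a piece lying in $B$, then all edges of $G$ at vertices of $C$ belong to $B^+$. So, by (\ref{half}), the total excess of these pieces is at most the number of links other than $ww'$. If $ww'$ lies in $D$, then $D$ has a leaf and $\xi(B^+)\le\xi(D)\le1$. If not, $ww'$ is a further link and $\xi(B^+)\le\xi(D)-1\le1$. This proves the claim.

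As $m(B^+)=m(B)+3$ and $\xi(B)=1$, the claim gives $\tau(B^+)=\tau(B)$. An optimal solution of $B^+$ thus lies in $B$, and it leaves at most one neighbor of $w$ in $B$. The union of these solutions for the two components is a solution of $G$ of size $\tau(G-w)$. This contradicts Lemma~\ref{crit}(a).
\end{proof}

\begin{lemm}\label{k5}
No copy $K$ of $K_{2,3}$ in $G$ has $k(K)=4$.
\end{lemm}

\begin{proof}
Suppose that $k(K)=4$. Note that $K$ contains three edge-disjoint paths from $u$ to $v$. So any subgraph $C$ of $G$ that contains exactly one of $u$ and $v$ has $k(C)\ge3$.

Assume first that $u$ is a terminal of $K$. Then Lemma~\ref{hub} applies to $u$. The piece $C$ of $G-u$ containing $v$ has $k(C)\ge3$, so it is a copy of $K_{2,3}$. No piece of $G-u$ is a single vertex. Hence, if one of $x,y,z$ had degree $2$ in $G$, it would be a leaf of $C$, which is impossible. So one edge leaves $K$ at each of $u,x,y,z$, and none at $v$.

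Now the neighbors of $v$ in $C$ are among $x,y,z$, and these have degree $2$ in $G-u$. So $v$ is a $3$-vertex of $C$. The other $3$-vertex of $C$ lies outside $K$ and is adjacent to $x$, $y$ and $z$, contradicting Observation~\ref{basic}(d).

By symmetry, neither $u$ nor $v$ is a terminal. So $x$, $y$ and $z$ are all terminals, and we may assume that $y$ has degree $4$ in $G$ while $x$ and $z$ have degree $3$. By Lemma~\ref{cut}, $G-y$ is connected. Let $C$ be the piece of $G-y$ containing $u$.

Suppose that $C$ is a copy of $K_{2,3}$. As $u$ has degree $2$ in $G-y$, the $3$-vertices of $C$ are $x$ and $z$. So $x$ and $z$ have a common neighbor outside $K$, and it is their only neighbor outside $K$. Since $G-y$ is connected, so is $G-V(K)$. But $G-V(K)$ is adjacent to $x$, $y$ and $z$, contradicting Observation~\ref{basic}(d).

Hence $k(C)=2$ by Lemma~\ref{hub}, and $C$ contains $v$ as well as $u$. The edges $uy$ and $vy$ are then the only edges leaving $C$. As $G-y$ is connected, $C$ contains all its vertices. But then all four edges at $y$ leave $C$, a contradiction.
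\end{proof}

We can now conclude. If $G$ is subcubic, then it contains no $K_{2,3}$ by Lemma~\ref{k4}. So $G\in\cal S$, contradicting Theorem~\ref{sub}.

Otherwise $G$ has a $4$-vertex $w$, by Lemma~\ref{hub}. By Lemmas~\ref{hub} and~\ref{k5}, every piece of $G-w$ has excess $1$. As $G-w$ is connected, (\ref{dec}) gives $\xi(G-w)\le1$. This contradicts Lemma~\ref{cut} and completes the proof of Theorem~\ref{genmain}.

\end{document}
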